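\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\bf R}}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\numberwithin{equation}{section}
\begin{document}
\title{The Sharp Ellipticity Ratio for Singular Solutions of Hessian Equations with Cartan Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We determine how far from the Laplace equation a Hessian equation in $\R^5$ must be in order to have a solution with the symmetry of Cartan's cubic and a prescribed H\"older singularity. The extremal equation is explicit, and the same threshold is valid for an explicit real-analytic equation.

Consider
\begin{equation}\label{eq}
F(D^2u)=0,
\end{equation}
where $F$ is defined on the space of real symmetric $n\times n$ matrices. We say that $F$ has {\em ellipticity ratio at most} $K$ if
\begin{equation}\label{ell}
\tr N\le F(M+N)-F(M)\le K\tr N\qquad\text{whenever } N\ge0 .
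\end{equation}
Every uniformly elliptic operator satisfies this for some $K$ after multiplication by a constant, and $K=1$ is the case of the Laplacian. The equation is {\em Hessian} if $F(M)$ depends only on the eigenvalues $\lambda_1(M)\ge\dots\ge\lambda_n(M)$. Solutions are understood in the viscosity sense, and $B$ is the unit ball.

Non-classical solutions were first found by Nadirashvili and Vl\u adu\c t in dimension twelve [NV1], [NV2]. Nadirashvili, Tkachev and Vl\u adu\c t [NTV1] then proved that $w_5=P/|x|$ solves some uniformly elliptic Hessian equation in $\R^5$, where
$$P=x_1^3+\frac{3x_1}2\left(z_1^2+z_2^2-2z_3^2-2x_2^2\right)+\frac{3\sqrt3}2\left(x_2z_1^2-x_2z_2^2+2z_1z_2z_3\right)$$
is Cartan's isoparametric cubic [C]. In [NV3] this was extended to the functions $P/|x|^{2-\alpha}$, $0<\alpha<1$, which are exactly $C^{1,\alpha}$; see also the book [NTV2]. In these papers the operator comes from an extension argument. Its ellipticity is controlled by a bound for the eigenvalue ratios of differences of Hessians. That bound is $20$ for $w_5$, and of order $10^3\alpha^{-2}$ in general [NV4, Proposition 2.1].

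Three recent papers are close to our subject. Chu [Ch] treats all simple Euclidean Jordan algebras of rank at least three; for $w_5$ he obtains an operator of ratio $49$, not required to be Hessian. Kim [K] constructs non-classical solutions in dimension four, also without the Hessian requirement, including a logarithmic blow-up of $D^2u$ for a real-analytic operator. Bhattacharya, Orriols and Skorobogatova [BOS] use Cartan's foliation to find a non-classical $C^{1,1}$ solution of the special Lagrangian equation in $\R^5$.

Call a function {\em of Cartan type} if it is odd and depends only on $|x|$ and $P(x)$. The solutions of [NTV1] and [NV3] are of this type. The equation that turns out to be extremal for this class is
\begin{equation}\label{FK}
F_K(D^2u):=\Delta u+(K-1)\lambda_3(D^2u)=0\qquad\text{in }\R^5 .
\end{equation}
The operator $F_K$ is odd, Hessian and of ratio at most $K$. By the Courant--Fischer formula it is also an Isaacs operator. It is one of the weighted traces studied in [FV].

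\medskip
{\bf Theorem 1.1.} {\it For every $\alpha\in(0,1]$ there is a number $K(\alpha)$ with the following properties.

{\rm(a)} For $K=K(\alpha)$, equation \eqref{FK} has a non-zero solution $U_\alpha$ in $\R^5$ which is of Cartan type, homogeneous of order $1+\alpha$, and $C^2$ outside the origin.

{\rm(b)} Let $u$ be a solution of Cartan type in $B$ of any Hessian equation of ratio at most $K$. If $K\le K(\alpha)$, then $u=O(|x|^{1+\alpha})$ at the origin. If $K<K(\alpha)$, then $u=O(|x|^{1+\alpha+\delta})$ for some $\delta>0$.

{\rm(c)} If $K>K(\alpha)$, then the solution of \eqref{FK} in $B$ with $u=P$ on $\partial B$ is of Cartan type and satisfies
\begin{equation}\label{low}
|u(x)|\ge c\,|P(x)|\,|x|^{\alpha-2-\delta}\qquad\text{for some } c,\delta>0.
\end{equation}
In particular it is not $C^{1,\alpha}$ near the origin.

{\rm(d)} $K(\alpha)$ is strictly decreasing, and
$$\frac{(2-\alpha)(7+\alpha)}{\alpha\min\{2,1+37\alpha\}}\le K(\alpha)-1<\frac{(2-\alpha)(7+\alpha)}{\alpha}.$$
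Hence $K(\alpha)<14/\alpha$, $K(\alpha)=14/\alpha+O(1)$ as $\alpha\to0$, and $5\le K(1)<9$.}
\medskip

Thus $K(\alpha)$ is exactly the least ratio at which a Hessian equation has a solution of Cartan type that is not $o(|x|^{1+\alpha})$. Requiring the operator to be real-analytic does not raise this threshold.

\medskip
{\bf Theorem 1.2.} {\it Let $\alpha\in(0,1]$ and $K>K(\alpha)$. The equation
\begin{equation}\label{an}
\sum_{i=1}^5\arctan\Big(\lambda_i(D^2u)+\frac{\Delta u}{K-1}\Big)=0
\end{equation}
is equivalent to \eqref{eq} with a real-analytic Hessian operator of ratio at most $K$. For all large $t$, its solution in $B$ with $u=tP$ on $\partial B$ is of Cartan type and satisfies \eqref{low}. So it is not $C^{1,\alpha}$ near the origin.}
\medskip

Taking $\alpha=1$ and $K=9$ gives two concrete examples.

\medskip
{\bf Corollary 1.1.} {\it The equations
$$\Delta u+8\lambda_3(D^2u)=0,\qquad \sum_{i=1}^5\arctan\big(\lambda_i(D^2u)+\tfrac18\Delta u\big)=0$$
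have solutions in $B\subset\R^5$ with cubic polynomial boundary values which are not $C^{1,1}$ near the origin.}
\medskip

The theorem of [NTV1] itself has the following sharp form. Since $K(1)<9$, it shows that $w_5$ is not extremal in its class.

\medskip
{\bf Theorem 1.3.} {\it Define $\phi(3p+4p^3)=3p-4p^3$ for $|p|\le1/2$, and $\phi(t)={\rm sign}\,t$ for $|t|\ge2$. Then $w_5$ solves the equation $\Delta u+8\phi(\lambda_3(D^2u))=0$, which has ratio at most $9$. It solves no Hessian equation of smaller ratio.}
\medskip

The order $1/K$ of the optimal exponent depends neither on the oddness of $u$ nor on the Hessian structure of $F$.

\medskip
{\bf Theorem 1.4.} {\it Let $F$ be any operator on $\R^5$ satisfying \eqref{ell}. If a solution $u$ of \eqref{eq} in $B$ depends only on $|x|$ and $P(x)$, then $|\nabla u|\le C|x|^{3/(8K)}$ in $B_{1/2}$.}
\medskip

{\em Remark 1.1.} The optimality statements concern solutions with the stated symmetry. We do not prove that $K(1)$ is the threshold for arbitrary solutions in $\R^5$, and we make no claim about dimensions three and four.
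\medskip

Section 2 contains the comparison arguments. In Section 3 we compute the Hessian of a homogeneous function with Cartan's symmetry. In Section 4 we construct the extremal profile and prove the theorems.

\section{Preliminary results}

We use the following standard facts about operators satisfying \eqref{ell}; see [CIL] and [CC, Chapter 5]. The Dirichlet problem in a ball with continuous data has a unique solution. Solutions are locally $C^{1,\varepsilon}$ for some $\varepsilon>0$. Each directional derivative $u_e$ satisfies $\mathcal M^+(D^2u_e)\ge0$ in the viscosity sense, where
$$\mathcal M^+(N)=\sum_i\big(K\max\{\lambda_i(N),0\}+\min\{\lambda_i(N),0\}\big).$$
The operator $\mathcal M^+$ is subadditive, and \eqref{ell} gives $F(M)-F(M')\le\mathcal M^+(M-M')$.

\medskip
{\bf Lemma 2.1.} {\it Let $F$ satisfy \eqref{ell}, let $D$ be a bounded open set, and let $u,v\in C(\overline D)$, $v\in C^2(D)$. If $u$ is a subsolution, $F(D^2v)\le0$ in $D$, and $u\le v$ on $\partial D$, then $u\le v$ in $D$. The same holds for supersolutions with all inequalities reversed.}
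\medskip

{\em Proof.} Otherwise $u-v+\varepsilon|x|^2$ has an interior maximum for some $\varepsilon>0$. At that point $0\le F(D^2v-2\varepsilon I)\le-2n\varepsilon$. \hfill$\square$
\medskip

From now on $n=5$. Call a matrix {\em admissible} if
$$\lambda_1+\lambda_5\le0,\qquad\lambda_2+\lambda_4\le0,\qquad\lambda_3\ge0 .$$
The next lemma explains why $F_K$ is extremal. It compares the Hessians at $x$ and $-x$, which is one instance of the comparison of pairs of Hessians used in [NTV1, Lemma 2.1].

\medskip
{\bf Lemma 2.2.} {\it Let $F$ be a Hessian operator of ratio at most $K$, and put $G(M)=\frac12(F(M)-F(-M))$.

{\rm(i)} $G$ satisfies \eqref{ell}, and $G(M)\le F_K(M)$ for every admissible $M$.

{\rm(ii)} Every odd solution of \eqref{eq} in $B$ is a subsolution of $G(D^2u)=0$.

{\rm(iii)} If $F(0)=0$, an odd continuous function which solves \eqref{eq} outside the origin solves it at the origin too.}
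\medskip

{\em Proof.} (i) The first claim is immediate. The matrices $M$ and $-M$ are orthogonally conjugate to ${\rm diag}(\lambda_i)$ and ${\rm diag}(-\lambda_{6-i})$. Therefore
$$2G(M)\le\mathcal M^+\big({\rm diag}(\lambda_i+\lambda_{6-i})\big)=2K\lambda_3+2(\tr M-\lambda_3)=2F_K(M).$$

(ii) If $\varphi$ touches $u$ from above at $x$, then $-\varphi(-\,\cdot)$ touches $u$ from below at $-x$. So $F(D^2\varphi(x))\ge0\ge F(-D^2\varphi(x))$.

(iii) If $\varphi$ touches $u$ from above at $0$, then $\varphi(x)+\varphi(-x)\ge0=2\varphi(0)$ near $0$. Hence $D^2\varphi(0)\ge0$ and $F(D^2\varphi(0))\ge0$. Touching from below is symmetric. \hfill$\square$

\section{The Cartan cubic}

Identify $\R^5$ isometrically with the space of traceless symmetric $3\times3$ matrices $X$, with $|X|^2=\tr X^2$, so that $P=3\sqrt6\det X$; see [C], [NTV2]. The group $SO(3)$ acts by conjugation, and its orbits are the common level sets of $r=|X|$ and $P$. Write
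$$P=r^3\sin3s,\qquad |s|\le\pi/6 .$$
The eigenvalues of $X$ are $-\sqrt{2/3}\,r\sin(s+2\pi j/3)$, $j=0,1,2$. On the unit sphere, $\pi/6-s$ is the distance to the smooth surface $\{P=1\}$. Let $\Omega=\{P>0\}$. A function of Cartan type vanishes on $\partial\Omega=\{P=0\}$.

Suppose $g\in C^2[0,\pi/6]$ and $g(0)=g''(0)=g'(\pi/6)=0$. Extend $g$ as an odd function. Then $r^\gamma g(s)$ is of Cartan type and is $C^2$ outside the origin. Reductions of this kind to an ordinary differential equation are also used in [BOS].

\medskip
{\bf Lemma 3.1.} {\it At a point with $r=1$ and $|s|<\pi/6$, the eigenvalues of $D^2(r^\gamma g(s))$ are
$$\mu_0=\gamma g-g'\tan s,\qquad\mu_\pm=\gamma g\pm g'\tan(\pi/3\mp s),$$
together with the eigenvalues $\nu_+\ge\nu_-$ of}
\begin{equation}\label{block}
\begin{pmatrix}\gamma(\gamma-1)g&(\gamma-1)g'\\(\gamma-1)g'&g''+\gamma g\end{pmatrix}.
\end{equation}

{\em Proof.} Put $V=r^\gamma g(s)$ and take $X$ diagonal. Invariance under conjugation by diagonal sign matrices splits $D^2V(X)$ into a block on the plane of diagonal matrices and three scalar blocks. In that plane $(r,s)$ are polar coordinates, which gives \eqref{block}.

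Differentiate the equivariance of $\nabla V$ under rotations of the $(i,j)$ coordinate plane. This shows that the corresponding scalar block is $V_e/(e\cdot X)$, where $e=(E_{ii}-E_{jj})/\sqrt2$. For the three pairs $(i,j)$ we have $e\cdot X=\pm r\cos(s+2\pi l/3)$, $l=0,1,2$. The scalar blocks are therefore $\gamma g-g'\tan(s+2\pi l/3)$. \hfill$\square$
\medskip

For $0<s<\pi/6$ and $g,g'>0$ we write
$$q=\frac{g'}g,\qquad w=q\tan s,\qquad y=3q\tan3s,\qquad z=-\frac{g''}g,\qquad\ell=\frac{\min\{\mu_0,\nu_+\}}g .$$
Since $\sum_l\tan(s+2\pi l/3)=3\tan3s$, the Laplacian of $r^\gamma g$ at $r=1$ equals $(\gamma(\gamma+3)-y-z)g$. The triple angle formula gives
\begin{equation}\label{trig}
w=\frac{y(1-3\tan^2s)}{3(3-\tan^2s)}<\frac y9,\qquad q^2(y-9w)=3w^2(y-w).
\end{equation}
Differentiating $y$, with $q'=-z-q^2$, we obtain
\begin{equation}\label{ric}
y'=3\tan3s\,\Big(y-z-\frac{q^2(y-9)}y\Big).
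\end{equation}

{\bf Lemma 3.2.} {\it Let $\gamma>1$ and $g,g'>0$. Suppose that
$$w<\gamma,\qquad y-w\ge2\gamma,\qquad z\ge\max\{2\gamma,\gamma^2\}.$$
Then $D^2(r^\gamma g)$ is admissible, and at $r=1$ we have $\lambda_3=\ell g>0$ and}
\begin{equation}\label{FKg}
F_K(D^2(r^\gamma g))=\big(\gamma(\gamma+3)-y-z+(K-1)\ell\big)g .
\end{equation}

{\em Proof.} We have $\mu_+>\mu_0=(\gamma-w)g>0$ and $\nu_+\ge\gamma(\gamma-1)g>0$. Moreover
$$\mu_++\mu_-=(2\gamma-y+w)g\le0,\qquad\nu_++\nu_-=(\gamma^2-z)g\le0,$$
and $\nu_-\le(\gamma-z)g\le-\gamma g<-\mu_0$. So $\mu_-$ and $\nu_-$ are the two negative eigenvalues, and $\lambda_3=\min\{\mu_0,\nu_+\}$. The two largest eigenvalues are $\mu_+\le|\mu_-|$ and $\max\{\mu_0,\nu_+\}\le|\nu_-|$. Arranging both pairs by size gives $\lambda_1\le|\lambda_5|$ and $\lambda_2\le|\lambda_4|$. \hfill$\square$

\section{Proofs}

Fix $\alpha\in(0,1]$ and put
$$\beta=1+\alpha,\qquad L=18-\beta(\beta+3)=(2-\alpha)(7+\alpha).$$
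Positive homogeneous solutions in cones exist in great generality [ArSS]. We need more than existence, namely that the Hessian of the solution is admissible, and so we construct the profile directly. Here $\ell$ is formed with $\gamma=\beta$.

\medskip
{\bf Proposition 4.1.} {\it There are $k>0$ with $L/\min\{2,1+37\alpha\}\le k\alpha<L$, and a concave function $g\in C^2[0,\pi/6]$ with
$$g(0)=g''(0)=g'(\pi/6)=0,\qquad g'(0)=1,$$
such that on $(0,\pi/6)$
\begin{equation}\label{prof}
y+z=\beta(\beta+3)+k\ell,\qquad 0<w<1,\qquad\ell\ge\alpha .
\end{equation}
The functions $w,y,z$ extend continuously to $[0,\pi/6]$, and on this closed interval $y-w>2\beta$ and $z>2\beta$.}
\medskip

{\em Proof.} We use a shooting argument with parameter $A\in[L/2,L]$. Put $k=A/\alpha$ and $Y=\beta^2+\beta+A$. Since $A\ge7-3\alpha$, we have $A\ge4$ and $Y>9$. Consider the initial value problem
\begin{equation}\label{ode}
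\begin{gathered}
g''-3\tan3s\,g'+\beta(\beta+3)g+k\max\{\alpha g,\min\{\mu_0,\nu_+\}\}=0,\\ g(0)=0,\qquad g'(0)=1 .
\end{gathered}
\end{equation}
The left side is Lipschitz in $(g,g',g'')$ and increases in $g''$ at a rate at least $1$. The equation can therefore be solved for $g''$. It has a unique $C^2$ solution on $[0,\pi/6)$, which depends continuously on $A$. We have $g''(0)=0$, and $w\to1$, $y\to9$ as $s\to0$.

Let $(0,\sigma)$ be the largest subinterval of $(0,\pi/6)$ with left endpoint $0$ on which $g'>0$ and $y<Y$. There, write the maximum in \eqref{ode} as $\alpha(1+\theta)g$ with $\theta\ge0$, and set $\Lambda=\beta(\beta+3)+A(1+\theta)$. The equation becomes $y+z=\Lambda$, so that
\begin{equation}\label{z}
z=2\beta+A\theta+(Y-y)\ge2\beta+A\theta .
\end{equation}
Thus $g$ is concave and $(g'\sin s-g\cos s)'=(g''+g)\sin s<0$. This gives $w<1$. Consequently $\mu_0>\alpha g$ and $\nu_+\ge\alpha\beta g>\alpha g$, and hence
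\begin{equation}\label{theta}
\ell=\alpha(1+\theta),\qquad0<\alpha\theta\le1-w .
\end{equation}
If $\ell\ge\alpha\beta$, that is, if $\theta\ge\alpha$, then $\ell g$ lies between $\nu_-$ and $\nu_+$. The characteristic polynomial of \eqref{block} then gives
\begin{equation}\label{char}
(\ell-\alpha\beta)(\ell+z-\beta)\le\alpha^2q^2,\qquad\text{with equality if }\ell g=\nu_+ .
\end{equation}
All these relations also hold at $s=\sigma$ if $\sigma<\pi/6$ and $y(\sigma)=Y$.

\medskip
{\bf Lemma 4.1.} {\it At any of these points where $y\ge9$ we have $\theta<1$. If $y=Y$, then $y'>0$.}
\medskip

{\em Proof of Lemma 4.1.} Put $\tau=q^2(y-9)/y\ge0$. By \eqref{trig} and \eqref{theta},
\begin{equation}\label{tau}
\tau+\frac{9\alpha\theta q^2}y\le\frac{q^2(y-9w)}y<3w\le3(1-\alpha\theta).
\end{equation}
In particular $\tau<3$. Suppose $\theta\ge1/2$. By \eqref{z},
$$\ell+z-\beta\ge1+2\alpha+A/2\ge Y/2\ge y/3 .$$
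Hence $3\alpha q^2\ge(\theta-\alpha)y$: this follows from \eqref{char} if $\theta\ge\alpha$, and is trivial otherwise. Substitution in \eqref{tau} gives $\tau<3(1-\theta^2)$. Therefore $\theta<1$ and $\tau<6(1-\theta)$.

Now let $y=Y$. By \eqref{ric} and \eqref{z}, $y'$ has the sign of $\alpha\beta+A(1-\theta)-\tau$. If $\theta\le1/2$, this exceeds $\alpha\beta+(7-3\alpha)/2-3>0$. If $\theta\ge1/2$, it exceeds
$$\alpha\beta+(1-3\alpha)(1-\theta)\ge\min\{\alpha\beta,\ \alpha^2-\alpha/2+1/2\}>0 .\eqno\square$$

{\em Choice of $A$.} If $\sigma<\pi/6$, exactly one of two things happens. Either $g'(\sigma)=0$, and then $g''(\sigma)<0$ by \eqref{ode}. Or $y(\sigma)=Y$, and then $y'(\sigma)>0$ by Lemma 4.1. Both exits are transversal, so they define two disjoint relatively open subsets of $[L/2,L]$.

Consider $W=\cos3s\,(g'\sin3s-3g\cos3s)$. It has the sign of $y-9$, it vanishes at $0$, and
\begin{equation}\label{W}
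W'=\tfrac12\big(L-A(1+\theta)\big)g\sin6s .
\end{equation}
For $A=L$ we get $W<0$, so the second exit does not occur. For $A=L/2$, $W'$ has the sign of $1-\theta$, which is positive near $s=0$ by \eqref{theta}. At a first positive zero of $W$ we would have $y=9$, and so $W'>0$ by Lemma 4.1. This is impossible. Hence $y>9$ on $(0,\sigma)$, and the first exit does not occur.

Since $[L/2,L]$ is connected, some $A$ belongs to neither set. Fix this $A$. Then $\sigma=\pi/6$ and \eqref{prof} holds.

\smallskip
{\em The endpoint $\pi/6$.} By \eqref{z} and \eqref{char},
\begin{equation}\label{thq}
\theta\le\alpha+\alpha q^2 .
\end{equation}
As $s\to\pi/6$ we have $q=\frac13y\cot3s\to0$ and $w\to0$. From \eqref{thq} and $\ell\ge\min\{\beta-w,\alpha\beta\}$ it follows that $\ell\to\alpha\beta$. Thus $\Lambda$ has a limit $\Lambda_*\ge\beta(\beta+3)+A>11$. The equation reads $(g'\cos3s)'=-\Lambda g\cos3s$, so
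$$g'(s)\cos3s=\int_s^{\pi/6}\Lambda g\cos3t\,dt .$$
This gives $y\to\Lambda_*/2$, and then $z\to\Lambda_*/2$. Hence $g\in C^2[0,\pi/6]$ and $g'(\pi/6)=0$. The inequality $z>2\beta$ holds on $[0,\pi/6)$ by \eqref{z}, and at $\pi/6$ because $\Lambda_*/2>4$.

\smallskip
{\em The lower bound for $y$.} We claim that $y\ge9/2$. Both endpoint values of $y$ exceed $9/2$. If the claim failed, there would be $s_1<s_2$ with $y(s_1)=y(s_2)=9/2$ and $y'(s_1)\le0\le y'(s_2)$. We use subscripts for the values at these points.

We have $q_1>q_2$, and $w_1>w_2$ by \eqref{trig}. By \eqref{ric}, $\Lambda_1\ge9+q_1^2$ and $\Lambda_2\le9+q_2^2$. Thus
\begin{equation}\label{contr}
k(\ell_1-\ell_2)\ge q_1^2-q_2^2>0 .
\end{equation}
It follows that $\ell_2<\ell_1\le\beta-w_1<\beta-w_2$. So at $s_2$ the minimum defining $\ell$ is given by $\nu_+$, and $\ell_2\ge\alpha\beta$. Put $b_i=\ell_i+z_i-\beta=\ell_i+\Lambda_i-9/2-\beta$. Then
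$$b_1>b_2>\beta^2+2\beta+A+k\alpha^2-9/2>k\alpha^2 .$$
Apply \eqref{char} at $s_1$, and with equality at $s_2$. Subtracting, we get
$$\alpha^2(q_1^2-q_2^2)\ge(\ell_1-\ell_2)b_2>k\alpha^2(\ell_1-\ell_2),$$
which contradicts \eqref{contr}. This proves the claim.

By \eqref{trig}, $y-w>8y/9\ge4\ge2\beta$ in the open interval. At the endpoints $y-w$ equals $8$ and $\Lambda_*/2$.

\smallskip
{\em End of proof.} Since $W\to0$ at $\pi/6$, \eqref{W} yields
$$L\int_0^{\pi/6}g\sin6s\,ds=A\int_0^{\pi/6}(1+\theta)g\sin6s\,ds .$$
As $\theta>0$, we get $A<L$. Concavity gives $g(s)\ge(6s/\pi)g(\pi/6)$, and so $\int g\sin6s\,ds\ge g(\pi/6)/6$. From $q\le\cot s\le1/s$ we get $\int q^2g\sin6s\,ds\le6\int g'\,ds=6g(\pi/6)$. With \eqref{thq} these give $L\le A(1+37\alpha)$. \hfill$\square$
\medskip

Define
$$K(\alpha)=k+1,\qquad V_\gamma=r^\gamma g(s),\qquad U_\alpha=V_\beta .$$
Since $g$ is concave and $w<1$, there is $c>0$ with
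\begin{equation}\label{gs}
c\sin3s\le g(s)\le\sin s\le\sin3s\qquad(0\le s\le\pi/6).
\end{equation}

{\bf Lemma 4.2.} {\it For $\gamma$ sufficiently close to $\beta$, the matrix $D^2V_\gamma$ is admissible in $\Omega$, with $\lambda_3>0$. For each fixed $K$,
$$F_K(D^2V_\gamma)=r^{\gamma-2}g\,\big((K-K(\alpha))\ell+o(1)\big)\qquad\text{as }\gamma\to\beta,$$
uniformly in $\Omega$. The error term vanishes for $\gamma=\beta$.}
\medskip

{\em Proof.} We have $\beta^2\le2\beta$, and the inequalities $y-w>2\beta$, $z>2\beta$ hold on a compact interval. So Lemma 3.2 applies for $\gamma$ near $\beta$. Its conclusions extend to $s=\pi/6$ by continuity.

Let $\ell_\gamma$ denote the function $\ell$ formed with exponent $\gamma$. By \eqref{FKg} and \eqref{prof}, it suffices to show that $\ell_\gamma\to\ell$ uniformly. Away from $s=0$ this follows from continuity. Near $s=0$ the quantity $\nu_+/g\ge(\gamma^2-z)/2+(\gamma-1)q$ is large, so $\ell_\gamma=\gamma-w$ there. \hfill$\square$
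\medskip

{\em Proof of Theorem 1.1.} (a) By Lemma 4.2, $U_\alpha$ solves \eqref{FK} with $K=K(\alpha)$ in $\Omega$. By oddness and continuity it does so in $\R^5\setminus\{0\}$. Lemma 2.2(iii) takes care of the origin.

(b) If $K=K(\alpha)$, take $\gamma=\beta$. If $K<K(\alpha)$, take $\gamma$ slightly larger than $\beta$. As $\ell\ge\alpha$, Lemma 4.2 gives $F_K(D^2V_\gamma)\le0$ in $\Omega$ in both cases. By Lemma 2.2(i), $G(D^2(CV_\gamma))\le0$ in $\Omega$ for every $C>0$.

The function $u$ is Lipschitz on $\overline B_{1/2}$ and vanishes on $\partial\Omega$. By \eqref{gs}, $u\le CV_\gamma$ on the boundary of $\Omega\cap B_{1/2}$ when $C$ is large. Lemmas 2.2(ii) and 2.1 give $u\le CV_\gamma$ in $\Omega\cap B_{1/2}$. The same argument applies to $-u$, which solves the Hessian equation with operator $-F(-M)$. By oddness, $|u|\le C|V_\gamma|$ in $B_{1/2}$.

(c) The Dirichlet problem is invariant under $SO(3)$ and under $u\mapsto-u(-\,\cdot)$. By uniqueness, $u$ is of Cartan type. Take $\gamma$ slightly smaller than $\beta$. Then $F_K(D^2V_\gamma)\ge0$ in $\Omega$ by Lemma 4.2, and $V_\gamma\le u$ on the boundary of $\Omega\cap B$ by \eqref{gs}. So $u\ge V_\gamma$ in $\Omega\cap B$, which gives \eqref{low} with $\delta=\beta-\gamma$. Invariance forces $\nabla u(0)=0$. If $u$ were $C^{1,\alpha}$, it would thus be $O(|x|^{1+\alpha})$, contrary to \eqref{low}.

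(d) The bounds are those of Proposition 4.1. If $\alpha<\alpha'$ and $K(\alpha)\le K(\alpha')$, then (b) would give $U_\alpha=O(|x|^{1+\alpha'})$, which is false. \hfill$\square$
\medskip

{\em Proof of Theorem 1.2.} Let $T(M)$ be the unique number $T$ with
$$\tr\arctan(M-TI)=0.$$
By the implicit function theorem $T$ is real-analytic, and $DT(M)$ is the positive multiple of $(I+(M-TI)^2)^{-1}$ with trace one. Also $T$ is odd and depends only on the eigenvalues of $M$. Thus
$$F(M)=\tr M+(K-1)T(M)$$
is an odd real-analytic Hessian operator satisfying \eqref{ell}. The left side of \eqref{an} has the same sign as $F(D^2u)$, so the two equations are equivalent.

Choose $K'$ with $K(\alpha)<K'<K$, and put $\kappa=(K'-1)/(K-1)<1$. By Lemma 4.2 there is $\gamma\in(1,\beta)$ such that $D^2V_\gamma$ is admissible and $F_{K'}(D^2V_\gamma)\ge0$ in $\Omega$. We show that $tV_\gamma$ is a subsolution in $\Omega\cap B$ for large $t$.

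Let $\lambda_i$ be the eigenvalues of $M=tD^2V_\gamma(x)$, and put $R=t|x|^{\gamma-2}\ge t$. Then $0<\lambda_3\le\gamma gR\le R$. The function $\lambda_2(D^2V_\gamma)$ is positive on the compact set $\overline\Omega\cap\partial B$, because at $s=0$ the eigenvalues are $\pm\sqrt3$, $\pm(\gamma-1)$ and $0$. Hence $\lambda_2\ge c_0R$ with $c_0>0$.

For $i=1,2$ set $a_i=\lambda_i-\kappa\lambda_3$ and $b_i=\kappa\lambda_3-\lambda_{6-i}$. The sums $\lambda_1+\lambda_5$ and $\lambda_2+\lambda_4$ are non-positive, and together they equal $\tr M-\lambda_3\ge-K'\lambda_3$. Therefore
$$a_i\ge(1-\kappa)c_0R,\qquad0\le b_i-a_i\le(K'+2)\lambda_3 .$$
Now use $\tr M/(K-1)\ge-\kappa\lambda_3$, and $\arctan p\ge p/(1+p)$ for $p\ge0$. The left side of \eqref{an} at $M$ is at least
\begin{multline*}
\arctan((1-\kappa)\lambda_3)-\sum_{i=1}^2(\arctan b_i-\arctan a_i)\\
\ge\lambda_3\Big(\frac{1-\kappa}{1+R}-\frac{2(K'+2)}{(1-\kappa)^2c_0^2R^2}\Big).
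\end{multline*}
This is positive for all $R\ge t$ once $t$ is large. As in the proof of Theorem 1.1(c), $u$ is of Cartan type and $u\ge tV_\gamma$ in $\Omega\cap B$. \hfill$\square$
\medskip

{\em Proof of Theorem 1.3.} For $w_5$ we have $\gamma=2$ and $g=\sin3s$. So $y=z=9$ and $w<1$, and Lemma 3.2 applies. Since $\nu_+\ge2g>\mu_0$, we get, with $p=\sin s$,
$$\lambda_3=\mu_0=3p+4p^3,\qquad\Delta w_5=-8\sin3s=-8(3p-4p^3).$$
Thus the stated equation holds in $\Omega$. It holds everywhere by oddness, continuity and Lemma 2.2(iii). Its ratio is at most $9$ because $0\le\phi'\le1$.

Conversely, suppose $w_5$ solves a Hessian equation of ratio at most $K$. Let $M=D^2w_5(x)$ with $x\in\Omega$. Then $F(M)=F(-M)=0$, and Lemma 2.2(i) gives
$$0\le F_K(M)=-8(3p-4p^3)+(K-1)(3p+4p^3).$$
Dividing by $p$ and letting $p\to0$, we find $K\ge9$. \hfill$\square$
\medskip

{\em Proof of Theorem 1.4.} Let $A_1,A_2,A_3$ be the skew-symmetric operators on $\R^5$ induced by the standard generators of $SO(3)$. The representation has spin two, so
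$$\Big|\sum_jc_jA_jv\Big|\le2|c|\,|v|,\qquad\sum_j|A_jv|^2=6|v|^2 .$$
Invariance gives $\nabla u(x)\cdot A_jx=0$ and $\nabla u(0)=0$.

Put $a=3/(8K)$. For $\varepsilon>0$ let $m$ be the maximum of $|\nabla u|/(|x|^a+\varepsilon)$ on $\overline B_{1/2}$. Suppose that $m>0$ is attained at an interior point $x_0$; then $x_0\ne0$. Let $e=\nabla u(x_0)/|\nabla u(x_0)|$ and $S(x)=\sum_j(e\cdot A_jx)^2$, so that $S(x_0)=0$. For $x\neq0$,
$$u_e(x)=\nabla u(x)\cdot\Big(e-\sum_j\frac{e\cdot A_jx}{4|x|^2}A_jx\Big).$$
The vector in parentheses has squared length at most $1-S/(4|x|^2)$. Hence
$$\psi(x)=m(|x|^a+\varepsilon)\Big(1-\frac{S(x)}{8|x|^2}\Big)$$
touches $u_e$ from above at $x_0$. At that point
$$D^2\psi=mD^2|x|^a-\frac{m(|x_0|^a+\varepsilon)}{4|x_0|^2}\sum_jA_je\otimes A_je .$$
Consequently
$$\mathcal M^+(D^2\psi(x_0))\le m|x_0|^{a-2}\big(4aK-a(1-a)-3/2\big)<0,$$
which contradicts $\mathcal M^+(D^2u_e)\ge0$. So the maximum is attained on $\partial B_{1/2}$, and $m$ is bounded independently of $\varepsilon$. It remains to let $\varepsilon\to0$. \hfill$\square$
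\medskip

{\em Remark 4.1.} The ratio $K(\alpha)$ suffices in every dimension $n>5$. Regarded as a function on $\R^n$, $U_\alpha$ solves
$$\Delta u+(K(\alpha)-1)\big(\max\{\lambda_3,0\}+\min\{\lambda_{n-2},0\}\big)=0.$$
At points of the singular subspace one repeats the proof of Lemma 2.2(iii).

\medskip
{\em Remark 4.2.} Theorem 1.3 extends to Cartan's cubics $P_n$ in dimensions $n=3m+2$, $m=1,2,4,8$. The principal curvatures of their level sets have multiplicity $m$ [C], so Lemma 3.1 holds with $\mu_0,\mu_\pm$ each repeated $m$ times. For $P_n/|x|$ the $m$ middle eigenvalues equal $3p+4p^3$, and the Laplacian is $-(3m+5)(3p-4p^3)$. This function therefore solves
$$\Delta u+\frac{3m+5}m\sum_{i=m+2}^{2m+1}\phi(\lambda_i)=0,$$
which has ratio at most $4+5/m$. For small $p>0$ the remaining sums $\lambda_i+\lambda_{n+1-i}$ are $\mu_++\mu_-<0$ and $\nu_++\nu_-<0$. The argument above then shows that no Hessian equation of smaller ratio is satisfied. In $\R^{26}$ the optimal ratio for this function is $37/8$.

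\bigskip
\centerline{REFERENCES}
\medskip

\noindent[ArSS] S. N. Armstrong, B. Sirakov, C. K. Smart, {\it Singular solutions of fully nonlinear elliptic equations and applications}, Arch. Ration. Mech. Anal. 205 (2012), 345--394.

\medskip\noindent[BOS] A. Bhattacharya, G. Orriols, A. Skorobogatova, {\it Sharp partial regularity of Hamiltonian stationary and special Lagrangian graphs}, arXiv:2608.27324.

\medskip\noindent[C] \'E. Cartan, {\it Sur des familles remarquables d'hypersurfaces isoparam\'etriques dans les espaces sph\'eriques}, Math. Z. 45 (1939), 335--367.

\medskip\noindent[CC] L. Caffarelli, X. Cabr\'e, {\it Fully Nonlinear Elliptic Equations}, Amer. Math. Soc., Providence, 1995.

\medskip\noindent[Ch] B. Chu, {\it Singular solutions from simple Euclidean Jordan algebras}, arXiv:2611.04378.

\medskip\noindent[CIL] M. G. Crandall, H. Ishii, P.-L. Lions, {\it User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

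\medskip\noindent[FV] F. Ferrari, A. Vitolo, {\it Regularity properties for a class of non-uniformly elliptic Isaacs operators}, Adv. Nonlinear Stud. 20 (2020), 213--241.

\medskip\noindent[K] S. Kim, {\it Singular solutions for fully nonlinear elliptic PDE: four dimensions suffice}, arXiv:2612.22467.

\medskip\noindent[NTV1] N. Nadirashvili, V. Tkachev, S. Vl\u adu\c t, {\it A non-classical solution to a Hessian equation from Cartan isoparametric cubic}, Adv. Math. 231 (2012), 1589--1597.

\medskip\noindent[NTV2] N. Nadirashvili, V. Tkachev, S. Vl\u adu\c t, {\it Nonlinear Elliptic Equations and Nonassociative Algebras}, Math. Surveys Monogr. 200, Amer. Math. Soc., 2014.

\medskip\noindent[NV1] N. Nadirashvili, S. Vl\u adu\c t, {\it Nonclassical solutions of fully nonlinear elliptic equations}, Geom. Funct. Anal. 17 (2007), 1283--1296.

\medskip\noindent[NV2] N. Nadirashvili, S. Vl\u adu\c t, {\it Singular solutions of Hessian fully nonlinear elliptic equations}, Adv. Math. 228 (2011), 1718--1741.

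\medskip\noindent[NV3] N. Nadirashvili, S. Vl\u adu\c t, {\it Singular solutions of Hessian elliptic equations in five dimensions}, J. Math. Pures Appl. 100 (2013), 769--784.

\medskip\noindent[NV4] N. Nadirashvili, S. Vl\u adu\c t, {\it Singular solutions of conformal Hessian equation}, arXiv:1409.1454.

\end{document}
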